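\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\emphbf}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Backward error analysis for nonholonomic integrators]{Energy conservation and backward error analysis for nonholonomic integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a mechanical system with a bracket-generating constraint distribution $\D\subsetneq TQ$ and a generic potential, on a compact set without equilibria. We prove that every $C^1$-small perturbation of the dynamics that conserves the energy is smoothly conjugate to the nonholonomic system of a nearby Lagrangian with the same constraints. This gives a backward error analysis for nonholonomic mechanics: a numerical method is conjugate, to all orders in the time step, to the flow of a modified nonholonomic system if and only if it conserves a modified energy. For analytic energy-preserving methods the remainder is exponentially small. We also show that every consistent one-step method is conjugate, to all orders, to a discrete Lagrange--d'Alembert integrator. In this sense the nonholonomic counterpart of symplecticity is energy conservation, and the discrete principle imposes no restriction on the dynamics.
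\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mechanical systems with rolling or skating contacts are described by a Lagrangian $L\colon TQ\to\R$ and a nonintegrable distribution $\D\subset TQ$ of admissible velocities (see \cite{Bloch,BKMM}). Their motions obey the Lagrange--d'Alembert principle. They conserve the energy, and they are reversible when $L$ is even in the velocities, but in general they preserve neither a symplectic form nor a volume. This makes it hard to say what a geometric integrator for such systems should preserve.

Without constraints, the answer comes from backward error analysis. A symplectic method agrees, to all orders in the time step, with the flow of a modified Hamiltonian \cite{BG,HLW}, and a variational integrator with the flow of a modified Lagrangian \cite{Vermeeren}. The method therefore solves a nearby problem \emph{of the same kind}. In 1996, McLachlan and Scovel \cite{MS} asked what the right analogue of symplectic integration is for nonholonomic systems.

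Two main candidates have been studied. One is the discrete Lagrange--d'Alembert (DLA) principle of Cort\'es and Mart\'{\i}nez \cite{CM}, developed by McLachlan and Perlmutter \cite{MP}. The other is the conservation of energy, which is the point of view of Ferraro, Iglesias and Mart\'{\i}n de Diego \cite{FIM}; see also \cite{CFHM}. Both \cite{MP} and \cite{FIM} leave backward error analysis as an open problem. Jim\'enez and Scheurle \cite{JS} later interpolated constraint-preserving methods by time-periodic perturbations of the equations, without requiring these to come from a Lagrangian. Anahory Simoes, Marrero and Mart\'{\i}n de Diego \cite{AMM} showed that the exact flow satisfies a modified discrete principle with additional forces. Systems that become Hamiltonian after a change of time are treated in \cite{GV}. Modin and Verdier \cite{MV} explained the good behavior of DLA methods on the usual test problems by reversible KAM theory, and observed energy drift on other problems. They also recorded the underlying open question: is energy conservation the \emph{only} geometric property of nonholonomic systems?

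We answer these questions for generic systems, away from equilibria. Let $\D\neq TQ$ be any bracket-generating distribution, fix any kinetic energy, and take the potential in the residual set given by Theorem~\ref{thm:generic}. Let $K\subset\D$ be a compact set without equilibria. For instance, if $Q$ is compact, $K$ may be a whole band of energy levels above the maximum of the potential. Our main result, Theorem~\ref{thm:main}, states that, near $K$, \emphbf{every small energy-preserving perturbation of the dynamics is smoothly conjugate to a nonholonomic system with the same constraints}. The conjugacy is exact and no derivatives are lost. Reversible perturbations correspond to even Lagrangians.

We deduce in Theorem~\ref{thm:bea} that a numerical method is conjugate to the flow of a modified nonholonomic system, to all orders, precisely when it conserves a modified energy. Theorem~\ref{thm:dla} then shows that \emph{every} consistent one-step method is conjugate to a DLA integrator to all orders. Thus, if the criterion is backward error analysis, the second candidate is the right one and the first is not. As in the unconstrained theory, the modified Lagrangians are in general not of mechanical type.

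The starting point is the classical fact that two Lagrangians which agree on $\D$ need not have the same dynamics: their equations differ by a term containing the curvature of $\D$ (see \cite{BKMM}). We treat this term as a control and show that, generically, it steers the linearized dynamics in every direction tangent to the energy level. The principle that generic underdetermined linear equations can be solved is due to Gromov \cite[Section 2.3.8]{Gromov}, and was applied to linearized control systems by Coron \cite{Coron}. Our genericity proof uses the method of jet transversality along adjoint curves, as in \cite{BK,CJT}. No result of these four works is needed below.

The paper is organized in the following way. Section~\ref{sec:continuous} contains the equations of motion and the Lagrangians that we use as perturbations. Section~\ref{sec:methods} recalls modified equations and the DLA principle. The genericity and conjugacy theorems are proved in Section~\ref{sec:main} and applied to numerical methods in Section~\ref{sec:bea}. In Section~\ref{sec:examples} we discuss three-dimensional contact constraints, the Suslov problem and the integrator of \cite{FIM}. The last section lists some remaining problems.

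\section{Continuous nonholonomic mechanics}\label{sec:continuous}

All objects are smooth, intervals have positive length, and repeated indices are summed. Let $Q$ be a manifold of dimension $n$ with a Riemannian metric $g$ and Levi-Civita connection $\nabla$. Let $\D$ be a distribution of rank $r<n$ which is \emphbf{bracket-generating}, that is, its local sections and their iterated Lie brackets span $TQ$. In particular $r\geq2$. We write $\D^o\subset T^*Q$ for the annihilator of $\D$, and $\PP$, $\QQ$ for the orthogonal projectors onto $\D$, $\D^\perp$.

The Lagrange--d'Alembert equations of a Lagrangian $L$ are
\begin{equation}\label{eq:lda}
\frac{d}{dt}\frac{\partial L}{\partial \dot q}-\frac{\partial L}{\partial q}\in\D^o,\qquad \dot q\in\D .
\end{equation}
If the Hessian of $L$ in the velocities is nondegenerate on $\D$, they define a vector field on the manifold $\D$, which conserves the energy $\langle\partial L/\partial\dot q,\dot q\rangle-L$.

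From now on we fix
\[
L(v_q)=\tfrac12 g(v_q,v_q)-V(q),
\]
and we denote its vector field by $X$ and its energy on $\D$ by $E$. A \emphbf{motion} is an integral curve of $X$ defined on any interval. Choose a local orthonormal frame $e_1,\dots,e_r$ of $\D$ and write $v=u_ie_i$. Then $E=\frac12|u|^2+V$, and $X$ is given by
\begin{equation}\label{eq:X}
\dot q=v,\qquad \dot u_i=\gamma_i(q,u)-e_iV,\qquad\text{where }\gamma_i=g(v,\nabla_ve_i).
\end{equation}
The \emphbf{reaction force} $\nabla_{\dot q}\dot q+\grad V$ equals
\begin{equation}\label{eq:reaction}
R(v)=\QQ\left(u_i\nabla_ve_i+\grad V\right).
\end{equation}
The involution $\iota(v)=-v$ satisfies $\iota_*X=-X$. The equilibria are the points where $u=0$ and all $e_iV$ vanish, so $E$ is a submersion on their complement.

For $\mu\in\D^o_q$ define the skew-symmetric matrix $(J_\mu)_{ij}=\langle\mu,[e_j,e_i]\rangle$, which represents the curvature of $\D$. Given a fiber-preserving map $\lambda\colon\D\to\D^o$, not necessarily linear, let $B(\lambda)$ be the vector field on $\D$ defined by
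\[
\dot q=0,\qquad \dot u=J_{\lambda(v)}u .
\]
It does not depend on the frame, it is pointwise linear in $\lambda$, and $dE(B(\lambda))=0$. A section $\mu$ of $\D^o$ is a particular such map, and $\iota_*B(\mu)=B(\mu)$. Define
\begin{equation}\label{eq:Llambda}
L_\lambda(w)=L(w)+\langle\lambda(\PP w),w\rangle,\qquad w\in TQ .
\end{equation}
This Lagrangian agrees with $L$ on $\D$, and it is even if $\lambda$ is odd.

\begin{lemma}\label{lem:gyro}
The Lagrange--d'Alembert vector field of $(L_\lambda,\D)$ is $X_\lambda=X+B(\lambda)$, and its energy on $\D$ is $E$.
\end{lemma}

\begin{proof}
In a local basis $\mu^a$ of $\D^o$, the added term is $\lambda_a(\PP w)\mu^a(w)$. At points of $\D$, its derivative with respect to the velocity is $\lambda_a\mu^a$, so it does not contribute to the energy. Along a curve with velocity $v\in\D$, it contributes $\dot\lambda_a\mu^a+\lambda_a\,d\mu^a(v,\cdot)$ to the left-hand side of \eqref{eq:lda}. The value of this covector on $e_i$ is $-\lambda_au_j\langle\mu^a,[e_j,e_i]\rangle=-(J_\lambda u)_i$.
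\end{proof}

\section{Modified equations and nonholonomic integrators}\label{sec:methods}

We write $\Fl^Y_t$ for the flow of a vector field $Y$. A \emphbf{one-step method} of order $p\geq1$ is a smooth map $(h,x)\mapsto\Phi_h(x)\in\D$, defined near $\{0\}\times\D$, such that $\Phi_h=\Fl^X_h+O(h^{p+1})$. For families that are smooth in $h$, an identity holds up to $O(h^\infty)$ \emph{near $K$} if both sides have the same Taylor series at $h=0$ at every point of a neighborhood of $K$.

The \emphbf{modified vector field} of the method is the formal series
\begin{equation}\label{eq:modified}
h^{-1}\log\Phi_h^*=X+h^pX_p+h^{p+1}X_{p+1}+\cdots,
\end{equation}
where $\Phi_h^*f=f\circ\Phi_h$. Its coefficients are vector fields (see \cite[Chapter IX]{HLW}). It follows from the definition that $dE(X_j)=0$ for all $j$ if $E\circ\Phi_h=E+O(h^\infty)$. Likewise, $\iota_*X_j=-X_j$ if the method is \emphbf{reversible}, that is, if $\iota\circ\Phi_h\circ\iota=\Phi_h^{-1}$.

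On a relatively compact set, Borel's construction gives a smooth family
\[
\widetilde X_h=X+\sum_{j\geq p}\theta(h/\epsilon_j)h^jX_j
\]
with Taylor series \eqref{eq:modified}. Here $\theta$ is a cutoff function equal to $1$ near $0$, and $\epsilon_j\to0$ fast enough. This family inherits the two properties above, and $\Phi_h=\Fl_h^{\widetilde X_h}+O(h^\infty)$.

If the system and the method are real analytic, we may instead define $\widetilde X_h$ by truncating \eqref{eq:modified} after $\lfloor c_0/h\rfloor$ terms, for a small $c_0>0$. On compact sets one then has, as $h\to0^+$,
\begin{equation}\label{eq:analytic}
\widetilde X_h-X=O(h^p)\ \text{ in each $C^k$ norm},\qquad \Phi_h=\Fl_h^{\widetilde X_h}+O(e^{-c/h})
\end{equation}
for some $c>0$; see \cite{BG} and \cite[Section IX.7]{HLW}. (The first bound holds on a fixed complex neighborhood, and hence in $C^k$.)

A \emphbf{DLA integrator} \cite{CM} is specified by a discrete Lagrangian $L_d$ on $Q\times Q$ and a submanifold $\D_d\subset Q\times Q$ of dimension $n+r$ containing the diagonal. Its equations are
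\begin{equation}\label{eq:dla}
D_2L_d(q_0,q_1)+D_1L_d(q_1,q_2)\in\D^o_{q_1},\qquad (q_0,q_1),\,(q_1,q_2)\in\D_d .
\end{equation}

\section{Energy-preserving perturbations of nonholonomic systems}\label{sec:main}

\subsection{Flexible systems}

A field of covectors $\alpha(t)$ along an integral curve of $X$ is an \emphbf{adjoint solution} if it is transported by the flow. For example, $dE$ is one. We say that $(L,\D)$ is \emphbf{flexible} if, along every nonconstant motion, the only adjoint solutions that annihilate $B(\mu)$ for all sections $\mu$ of $\D^o$ are the constant multiples of $dE$.

Write $\alpha=\xi\cdot dq+\eta\cdot du$. By \eqref{eq:X}, the adjoint equations are
\begin{equation}\label{eq:adjoint}
\dot\xi=-u_i\langle\xi,\partial_qe_i\rangle-\eta_i\partial_q\gamma_i+\eta_i\,d(e_iV),\qquad
\dot\eta_i=-\langle\xi,e_i\rangle-\eta_j\frac{\partial\gamma_j}{\partial u_i}.
\end{equation}
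A special case will be important. Suppose that $u\neq0$ and $\eta=c(t)u$ on an interval. Then $\alpha-c\,dE=\zeta\cdot dq$ for a covector $\zeta(t)$ on $Q$. Put $s=-\dot c$. Since $\alpha$ and $dE$ both solve \eqref{eq:adjoint}, we obtain
\begin{subequations}\label{eq:zeta}
\begin{align}
\dot\zeta&=-u_i\langle\zeta,\partial_qe_i\rangle+s\,dV,\label{eq:zeta1}\\
\langle\zeta,e_i\rangle&=su_i .\label{eq:zeta2}
\end{align}
\end{subequations}
Equation \eqref{eq:zeta1} implies that, for any vector field $Y$ on $Q$,
\begin{equation}\label{eq:bracket}
\frac{d}{dt}\langle\zeta,Y\rangle=u_i\langle\zeta,[e_i,Y]\rangle+s\,YV .
\end{equation}

To show that generic systems are flexible we use a transversality lemma. We give $C^\infty(Q)$ its usual Fr\'echet topology. In a chart $O$ of $Q$, we write $j^lV$ for the $l$-jet of $V$, and we regard the $l$-th derivative $\partial^lV$ as a linear form on $\operatorname{Sym}^l\R^n$. Products of vectors are taken in the symmetric algebra of $\R^n$, which is a polynomial ring.

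\begin{lemma}\label{lem:trans}
Let $l\geq1$ and let $W\subset O\times\R^N$ be open, with points $z=(q,y)$. Consider a differential equation $\dot z=f(z,j^lV(q))$ whose first component $\dot q=v(z)$ does not depend on $V$, and a function of the form
\[
\psi=\langle\partial^lV(q),\sigma(z)\rangle+\psi'(z,j^{l-1}V(q)).
\]
For $V$ in a residual subset of $C^\infty(Q)$, there is no solution, on any interval, along which $\psi\equiv0$ while $v$ and $\sigma$ do not vanish.
\end{lemma}

\begin{proof}
By induction, the $k$-th time derivative of $\psi$ along solutions has the form
\[
\psi_k=\langle\partial^{l+k}V,\sigma v^k\rangle+\psi_k'(z,j^{l+k-1}V).
\]
Let $\kappa=\dim W$ and $W_0=\{v\neq0,\ \sigma\neq0\}$. On $W_0$ we have $\sigma v^k\neq0$. By the triangular form of these expressions, for each $z\in W_0$ the map $(\psi_0,\dots,\psi_\kappa)$ is a submersion from the space of $(l+\kappa)$-jets to $\R^{\kappa+1}$.

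Let $A\subset W_0$ be compact. The potentials for which $\psi_0,\dots,\psi_\kappa$ have no common zero in $A$ form an open set. To see that it is dense, choose $V_1,\dots,V_m\in C^\infty(Q)$ whose $(l+\kappa)$-jets span the jet space at every point near the projection of $A$. For the potentials $V+c_jV_j$, the common zeros $(z,c)$ with $z$ near $A$ form a manifold of dimension $m-1$, possibly empty. Its projection to the parameter space $\R^m$ has measure zero, which proves density. Finally, exhaust $W_0$ by countably many compact sets.
\end{proof}

\begin{theorem}\label{thm:generic}
For every metric $g$ and every bracket-generating distribution $\D\neq TQ$, there is a residual set of potentials $V\in C^\infty(Q)$ for which $(L,\D)$ is flexible and the reaction force does not vanish identically along any nonconstant motion.
\end{theorem}

\begin{proof}
Cover $Q$ by countably many charts, each with a frame $e_i$ of $\D$, a frame $\mu^a$ of $\D^o$ and a unit section $N$ of $\D^\perp$. We will apply Lemma~\ref{lem:trans} to countably many equations and functions in these charts, and we take $V$ in the intersection of the resulting residual sets.

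A nonconstant motion has a subinterval on which it stays in one chart and $u\neq0$. An adjoint solution is determined by its value at one time. We may therefore assume that $u\neq0$, and pass to subintervals whenever convenient.

The claim about the reaction force follows from the lemma applied to \eqref{eq:X} and $\psi=g(R,N)$, with $l=1$ and $\sigma=N$. We prove flexibility in four steps.

\emph{Step 1. Every solution of \eqref{eq:zeta} with $s\equiv0$ has $\zeta\equiv0$.}
Otherwise $\zeta$ never vanishes, and it annihilates all $e_i$. The brackets $[e_{i_1},[\dots,e_{i_k}]]$, $k\geq1$, span $TQ$. Hence one of them, say $Y$, satisfies $\langle\zeta,Y\rangle\equiv0$ while the functions $b_i=\langle\zeta,[e_i,Y]\rangle$ do not all vanish identically. By \eqref{eq:bracket}, $u_ib_i\equiv0$. Consider the system \eqref{eq:X}, \eqref{eq:zeta1} for $(q,u,\zeta)$ with $s=0$, and let $\psi$ be the time derivative of $u_ib_i$. It has the form required in Lemma~\ref{lem:trans}, with $l=1$ and $\sigma=-b_ie_i$. Since $\sigma\neq0$ on a subinterval, we have a contradiction.

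\emph{Step 2. Every solution of \eqref{eq:zeta} has $s\equiv0$.}
Put $p_i=\langle\zeta,e_i\rangle$. By \eqref{eq:zeta2}, $s=p\cdot u/|u|^2$. With this substitution, \eqref{eq:X} and \eqref{eq:zeta1} form a closed system for $(q,u,\zeta)$. Let $\psi$ be the time derivative of $u_ip_j-u_jp_i$, which vanishes along our solution. By \eqref{eq:X} and \eqref{eq:bracket}, it has the required form with $l=1$ and
\[
\sigma=(p_i+su_i)e_j-(p_j+su_j)e_i .
\]
Along our solution $\sigma=2s(u_ie_j-u_je_i)$. If $s\neq0$ at some time, this is nonzero for suitable $i\neq j$, because $r\geq2$. This again contradicts the lemma.

\emph{Step 3. For some $a$, the matrix $J=J_{\mu^a}$ satisfies $Ju\neq0$ on a subinterval.}
Otherwise $u_i[e_i,e_j]\in\D$ along the motion for all $j$. Solve \eqref{eq:zeta1} with $s=0$ and a nonzero initial value in $\D^o$. By \eqref{eq:bracket}, the functions $\langle\zeta,e_j\rangle$ satisfy a homogeneous linear system, so they remain zero. This contradicts Step~1.

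\emph{Step 4.}
Let $\alpha$ be an adjoint solution annihilating all $B(\mu)$. On the subinterval of Step~3 we have $\eta\cdot Ju\equiv0$. Let $\psi$ be the second time derivative of $\eta\cdot Ju$ along the system \eqref{eq:X}, \eqref{eq:adjoint}. For $y\in\R^r$ write $\widehat y=y_ie_i$. Modulo terms that involve at most first derivatives of $V$,
\[
\ddot\eta_i\equiv-\partial^2V(e_i,\widehat\eta),\qquad \ddot u_i\equiv-\partial^2V(e_i,\widehat u).
\]
Hence $\psi$ has the required form with $l=2$ and
\[
\sigma=\widehat u\;\widehat{J\eta}-\widehat{Ju}\;\widehat\eta .
\]
By the lemma, $\sigma\equiv0$ along our solution. In the symmetric algebra $\widehat u$ is a prime element, so it divides $\widehat{Ju}$ or $\widehat\eta$. The first is impossible, since $Ju$ is nonzero and orthogonal to $u$. Thus $\eta=c(t)u$ and \eqref{eq:zeta} holds. Step~2 shows that $c$ is constant, and Step~1 gives $\alpha=c\,dE$.
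\end{proof}

\subsection{A conjugacy result for control systems}

In this subsection $M$ is any manifold and $F\colon M\to\R^d$ is a submersion, where $d=0$ is allowed. Let $X,B_1,\dots,B_m$ be vector fields tangent to the fibers of $F$, with $X$ nowhere zero. We assume:
\begin{itemize}
\item[(C)] along any integral curve of $X$, on any interval, an adjoint solution that annihilates $B_1,\dots,B_m$ also annihilates $\ker TF$.
\end{itemize}
Let $K$ be compact and let $U$ be a relatively compact open neighborhood of $K$. We write $\|\cdot\|_k$ for $C^k$ norms on $U$, defined by means of a fixed embedding of $M$ in a Euclidean space.

\begin{proposition}\label{prop:control}
There are an open set $U_0$ with $K\subset U_0\subset U$, a compact set $K_1\subset U$ and constants $\varepsilon,C_k>0$ with the following property. Let $X'$ be a vector field on $U$ tangent to the fibers of $F$, put $\delta_k=\|X'-X\|_k$, and assume that $\delta_1<\varepsilon$. Then there are a diffeomorphism $\varphi$ of $U$ and functions $\lambda_j$, all supported in $K_1$, such that $F\circ\varphi=F$,
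\[
\varphi_*X'=X+\lambda_jB_j\quad\text{on }U_0,
\]
and $\|\varphi-\id\|_k+\|\lambda\|_k\leq C_k\delta_k$ whenever $k\geq1$ and $\delta_k\leq1$. If $X'$ depends smoothly on parameters, so do $\varphi$ and $\lambda$.

Suppose also that an involution $\iota$ preserves $F$, $K$, $U$ and each $B_j$, and reverses the signs of $X$ and $X'$. Then we can arrange that $\varphi\circ\iota=\iota\circ\varphi$ and $\lambda_j\circ\iota=-\lambda_j$.
\end{proposition}

\begin{proof}
We first allow additional controls in all directions, and then remove them in finitely many flow boxes. Choose vector fields $Y_1,\dots,Y_{m'}$ tangent to the fibers and spanning $\ker TF$ on $\overline U$. Consider triples $(\varphi,a,b)$, with $\varphi\colon U\to U$, $a\colon U\to\R^m$ and $b\colon U\to\R^{m'}$, such that $F\circ\varphi=F$ and
\begin{equation}\label{eq:triple}
T\varphi(X'(x))=X(\varphi(x))+a_j(x)B_j(\varphi(x))+b_l(x)Y_l(\varphi(x)).
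\end{equation}
Call a triple \emph{small} if $\|\varphi-\id\|_k+\|a\|_k+\|b\|_k=O(\delta_k)$ whenever $k\geq1$ and $\delta_k\leq1$, with constants independent of $X'$. Using a fixed right inverse of $b\mapsto b_lY_l$, write $X'-X=b_lY_l$. Then $(\id,0,b)$ is a small triple.

\emph{Claim.} For each $x_0\in K$ there is a function $\chi$, equal to $1$ near $x_0$, such that for sufficiently small $\delta_1$ a small triple $(\varphi,a,b)$ can be changed into a small triple $(\widetilde\varphi,\widetilde a,(1-\chi)b)$. The change takes place in a compact subset of $U$. This subset and $\chi$ are independent of $X'$.

To prove the claim, choose coordinates $(t,z)$ centered at $x_0$, on a subset of $U$, in which $X=\partial/\partial t$ and $F-F(x_0)$ consists of the last $d$ components of $z$. Then $\ker TF$ is a fixed coordinate subspace $\R^\ell$, and adjoint solutions have constant components. Let $B(t,z)$ be the $\ell\times m$ matrix with columns $B_j$. Choose $\tau>0$ so that the chart contains $[-3\tau,3\tau]\times\{0\}$. Take nonzero functions $\theta_+,\theta_-\geq0$ with compact supports in $(0,\tau)$ and $(-\tau,0)$ respectively, and put $G_\pm(t)=\theta_\pm(t)B(t,0)^T$. By (C), the matrices
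\begin{equation}\label{eq:gram}
\int_0^{\pm\tau}B(t,z)G_\pm(t)\,dt
\end{equation}
are definite at $z=0$. Choose $\rho>0$ so that they are invertible for $|z|\leq3\rho$ and the chart contains $\{|t|\leq3\tau,\ |z|\leq4\rho\}$. Let $\chi$ be supported in $\{|t|<\tau/2,\ |z|<\rho\}$.

Let $t\mapsto\Gamma(t,z)$ be the integral curve of $X'$ through $(0,z)$, for $|t|\leq2\tau$ and $|z|\leq3\rho$. We have $\Gamma=\id+O(\delta_k)$ in $C^k$, so $\Gamma$ is an embedding if $\delta_1$ is small. For small $c_+,c_-\in\R^\ell$, let $w(t;z,c_+,c_-)$ be the solution of
\begin{equation}\label{eq:w}
\begin{split}
\dot w=X(w)&+\bigl(a(\Gamma(t,z))+G_+(t)c_++G_-(t)c_-\bigr)_jB_j(w)\\
&+\bigl((1-\chi)b_l\bigr)(\Gamma(t,z))\,Y_l(w),\qquad w(0)=\varphi(0,z).
\end{split}
\end{equation}
Note that $F(w)=F(0,z)=F(\varphi(\Gamma(t,z)))$. We impose the conditions
\begin{equation}\label{eq:shoot}
w(\tau)=\varphi(\Gamma(\tau,z)),\qquad w(-\tau)=\varphi(\Gamma(-\tau,z)).
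\end{equation}
These are $\ell$ equations for $c_+$ and $\ell$ equations for $c_-$.

In the unperturbed case, where $X'=X$ and the triple is $(\id,0,0)$, they are solved by $c_\pm=0$, and their Jacobians there are the matrices \eqref{eq:gram}. By Gronwall's inequality for the variational equations of \eqref{eq:w}, the function $w$ differs from the unperturbed one by $O(\delta_k)$ in $C^k$, jointly in $(t,z,c_\pm)$. So, for small $\delta_1$, the implicit function theorem gives a smooth solution $c_\pm(z)$ of \eqref{eq:shoot}, unique in a fixed small ball. Differentiating \eqref{eq:shoot} $k$ times gives $c_\pm=O(\delta_k)$ in $C^k$. Define
\begin{align*}
\widetilde\varphi(\Gamma(t,z))&=w(t;z,c_+(z),c_-(z)),\\
\widetilde a(\Gamma(t,z))&=a(\Gamma(t,z))+G_+(t)c_+(z)+G_-(t)c_-(z).
\end{align*}

If $|z|\geq2\rho$, the curve $\Gamma(\cdot,z)$ misses the support of $\chi$. Then $\varphi(\Gamma(\cdot,z))$ solves \eqref{eq:w} with $c_\pm=0$, by \eqref{eq:triple}, and uniqueness gives $c_\pm(z)=0$. For $|t|\geq\tau$, the curves $w$ and $\varphi(\Gamma(\cdot,z))$ solve the same equation, so they coincide by \eqref{eq:shoot}. Hence $(\widetilde\varphi,\widetilde a)$ agrees with $(\varphi,a)$ near the boundary of the image of $\Gamma$, and we extend it by $(\varphi,a)$. Equation \eqref{eq:w} is precisely \eqref{eq:triple} for $(\widetilde\varphi,\widetilde a,(1-\chi)b)$. This triple is small, by the estimates on $w$ and $c_\pm$ and because $\Gamma^{-1}=\id+O(\delta_k)$ in $C^k$. The claim is proved.

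Now cover $K$ by the interiors of finitely many sets $\{\chi=1\}$ and apply the claim once for each of them. We obtain a small triple with $b=0$ on a fixed neighborhood $U_1$ of $K$, and with $\varphi=\id$ and $a=0$ outside a fixed compact set $K_1\subset U$. For small $\varepsilon$, the map $\varphi$ is a diffeomorphism and $\varphi(U_1)$ contains a fixed neighborhood $U_0$ of $K$. Put $\lambda=a\circ\varphi^{-1}$. All the operations used preserve smooth dependence on parameters.

It remains to treat the involution. Replacing each $Y_l$ by the two fields $Y_l\pm\iota_*Y_l$, we may assume that $\iota_*Y_l=\epsilon_lY_l$ with $\epsilon_l=\pm1$ (no sum). Call a triple symmetric if
\[
\varphi\circ\iota=\iota\circ\varphi,\qquad a\circ\iota=-a,\qquad b_l\circ\iota=-\epsilon_lb_l .
\]
The initial triple can be made symmetric by averaging $b$. If $\iota(x_0)\neq x_0$, take the chart disjoint from its image under $\iota$, and make the mirror modification in that image. If $\iota(x_0)=x_0$, the hypersurface $\{t=t\circ\iota\}$ is invariant and transverse to $X$ near $x_0$. Use it as the slice $\{t=0\}$, so that $\iota(t,z)=(-t,\iota z)$ and $\Gamma$ commutes with $\iota$. Measure $|z|$ with an invariant metric, take $\chi$ invariant, and put $G_-(t)=-G_+(-t)$. Then reflection exchanges the two problems in \eqref{eq:shoot}, so the second one is also nondegenerate, and $c_-(z)=c_+(\iota z)$ by uniqueness. In both cases the new triple is symmetric.
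\end{proof}

Applying the proposition to $X'=X+\epsilon Y$ and differentiating at $\epsilon=0$, we obtain its linear version.

\begin{corollary}\label{cor:linear}
For every vector field $Y$ defined near $\overline U$ and tangent to the fibers of $F$, there are a vector field $Z$ and functions $\lambda_j$, supported in $K_1$, such that $Y+[X,Z]=\lambda_jB_j$ on $U_0$.
\end{corollary}

\subsection{Realization by nonholonomic systems}

We return to the system $(L,\D)$. In the rest of the paper $K\subset\D$ is a compact set without equilibria, and $U$ is an open neighborhood of $K$ whose closure is compact and contains no equilibria. Enlarging them if necessary, we assume that both are invariant under $\iota$.

\begin{theorem}\label{thm:main}
Let $(L,\D)$ be flexible. There are a neighborhood $U_0$ of $K$ and constants $\varepsilon,C_k>0$ such that the following holds. For every vector field $X'$ on $U$ with $dE(X')=0$ and $\|X'-X\|_1<\varepsilon$, there are a diffeomorphism $\varphi$ of $\D$ and a fiber-preserving map $\lambda\colon\D\to\D^o$, compactly supported in $U$, such that $E\circ\varphi=E$ and
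\[
\varphi_*X'=X_\lambda\quad\text{on }U_0,
\]
where $X_\lambda$ is the Lagrange--d'Alembert vector field of $(L_\lambda,\D)$. Moreover:
\begin{enumerate}
\item $\|\varphi-\id\|_k+\|\lambda\|_k\leq C_k\|X'-X\|_k$ whenever $k\geq1$ and $\|X'-X\|_k\leq1$;
\item if $X'$ depends smoothly on parameters, so do $\varphi$ and $\lambda$;
\item if $\iota_*X'=-X'$, we can take $\varphi$ commuting with $\iota$ and $L_\lambda$ even.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the complement of the equilibria in $\D$, and let $F=E$. Choose finitely many sections $\mu^j$ spanning $\D^o$, and put $B_j=B(\mu^j)$. Flexibility is condition (C). Apply Proposition~\ref{prop:control}, set $\lambda=\lambda_j\mu^j$, and use Lemma~\ref{lem:gyro}.
\end{proof}

Suppose, for instance, that $Q$ is compact and $K=E^{-1}([E_1,E_2])$ with $E_1>\max V$. Then $\varphi(K)=K$, and the two flows on $K$ are conjugate for all time. Consequently, any property that is invariant under smooth conjugacy and holds on $K$ for all the systems $(L_\lambda,\D)$ also holds for all energy-preserving vector fields $C^1$-close to $X$.

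\begin{remark}\label{rem:equilibria}
Equilibria have to be excluded. At an equilibrium of any regular system \eqref{eq:lda}, we have $\partial\dot q/\partial q=0$ and $\partial\dot u/\partial u=A^{-1}S$. Here $A$ is the Hessian in the velocities, restricted to $\D$, and $S$ is skew-symmetric, being the antisymmetrization of the mixed second derivatives of the Lagrangian. Thus the linearization has trace zero. On the other hand, if $dV\neq0$ at an equilibrium of $X$, then $E$ is a submersion there, and arbitrarily small energy-preserving perturbations keep the equilibrium and make the trace nonzero.
\end{remark}

\section{Backward error analysis}\label{sec:bea}

\subsection{Methods that preserve energy}

\begin{theorem}\label{thm:bea}
Let $(L,\D)$ be flexible and let $\Phi_h$ be a one-step method of order $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a smooth family of functions $E_h=E+O(h)$ such that $E_h\circ\Phi_h=E_h+O(h^\infty)$ near $K$.
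\item[(b)] There are smooth families of Lagrangians $L_h=L+O(h)$ and changes of variables $\varphi_h=\id+O(h)$ such that, near $K$,
\begin{equation}\label{eq:bea}
\varphi_h\circ\Phi_h\circ\varphi_h^{-1}=\Fl_h^{X^h}+O(h^\infty),
\end{equation}
where $X^h$ is the Lagrange--d'Alembert vector field of $(L_h,\D)$.
\end{enumerate}
If $\Phi_h$ preserves $E$, we can take $L_h=L_{\lambda_h}$, with $\lambda_h=O(h^p)$, $\varphi_h=\id+O(h^p)$ and $E\circ\varphi_h=E$. If it is also reversible, we can take $L_h$ even.

If $\Phi_h$ preserves $E$ and both the system and the method are real analytic, then for each small $h>0$ there are $\varphi_h$ and $\lambda_h$ with the same bounds, in every $C^k$ norm, for which the remainder in \eqref{eq:bea} is $O(e^{-c/h})$ uniformly on $K$.
\end{theorem}

\begin{proof}
If (b) holds, the energy of $L_h$ composed with $\varphi_h$ satisfies (a).

Assume (a), first with $E_h=E$. Shrink $U$ so that (a) holds near $\overline U$. The family $\widetilde X_h=X+O(h^p)$ of Section~\ref{sec:methods} satisfies $dE(\widetilde X_h)=0$, and it is reversible if the method is. For small $h$, Theorem~\ref{thm:main} gives smooth families $\varphi_h=\id+O(h^p)$ and $\lambda_h=O(h^p)$ with $(\varphi_h)_*\widetilde X_h=X_{\lambda_h}$ on $U_0$. Conjugating the relation $\Phi_h=\Fl_h^{\widetilde X_h}+O(h^\infty)$ by $\varphi_h$, we obtain \eqref{eq:bea} with the stated additional properties. In the analytic case we apply the same argument to the truncated series, which also conserves $E$, and use \eqref{eq:analytic}.

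For a general $E_h$, choose a vector field $N$ with $dE(N)=1$ near $K$, and define $\psi_h(x)=\Fl^N_{E_h(x)-E(x)}(x)$. Then $\psi_h=\id+O(h)$ and $E\circ\psi_h=E_h$. The method $\psi_h\circ\Phi_h\circ\psi_h^{-1}$ preserves $E$ up to $O(h^\infty)$ near $K$, so the previous case applies to it.
\end{proof}

Note that nothing is assumed about how the method was derived. For example, the theorem applies to any Runge--Kutta method followed by a smooth projection onto the constraints and the energy level.

\subsection{The discrete Lagrange--d'Alembert principle}

Let $\lambda_h\colon\D\to\D^o$ and $\nu_h\colon\D\to\D^\perp$ be smooth families of fiber-preserving maps that vanish for $h=0$. Using the Riemannian exponential map, define
\begin{subequations}\label{eq:disc}
\begin{align}
L_d(q_0,q_1)&=hL_{\lambda_h}\left(h^{-1}\exp_{q_0}^{-1}q_1\right),\\
\D_d&=\left\{\left(q,\exp_q\left(hv+h|v|^2\nu_h(v)\right)\right)\;\middle|\;v\in\D_q\right\}.
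\end{align}
\end{subequations}
Here $q$ ranges over a relatively compact open set, $v$ over a large ball, and $h$ is small. These are consistent discretizations of $L$ and $\D$, and $\D_d$ contains the diagonal. We use $v\in\D$ as a coordinate on $\D_d$.

For $\nu\colon\D\to\D^\perp$ fiber-preserving, let $C(\nu)$ be the vector field on $\D$ given by
\[
\dot q=|v|^2\nu,\qquad \dot u_i=|v|^2\bigl(g(\nu,\nabla_ve_i)+g(v,\nabla_\nu e_i)\bigr).
\]
It is pointwise linear in $\nu$, and the next proof shows that it is independent of the frame. Since $u_ig(v,\nabla_\nu e_i)=0$, formula \eqref{eq:reaction} gives
\begin{equation}\label{eq:work}
dE(C(\nu))=|v|^2g(R,\nu).
\end{equation}

\begin{lemma}\label{lem:dla}
For small $h$, equations \eqref{eq:dla} with the data \eqref{eq:disc} define a one-step method $\Psi_h$ near $\overline U$. Adding $h^k(\lambda,\nu)$ to $(\lambda_h,\nu_h)$, with $k\geq1$, changes its modified vector field by $h^k(B(\lambda)+C(\nu))+O(h^{k+1})$.
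\end{lemma}

\begin{proof}
Use the data $(\lambda_h+\epsilon_1\lambda,\nu_h+\epsilon_2\nu)$, where $\epsilon=(\epsilon_1,\epsilon_2)$ is an independent small parameter. In a chart, $\exp_q(hw)=q+hz$, where $z=w+O(h)$ is smooth in $(h,q,w)$. Hence $L_d(q,q+hz)=h\widetilde L(q,z)$, where $\widetilde L$ is smooth in $(h,\epsilon,q,z)$ and equals $L_{\epsilon_1\lambda}$ at $h=0$. Let $(q_0,z_0)$ and $(q_1,z_1)$ correspond to consecutive points $v_0,v_1$ of $\D_d$. Equations \eqref{eq:dla} become $q_1=q_0+hz_0$ and
\begin{equation}\label{eq:dlachart}
\left\langle\partial_z\widetilde L(q_1,z_1)-\partial_z\widetilde L(q_0,z_0)-h\,\partial_q\widetilde L(q_1,z_1),\,e_i(q_1)\right\rangle=0 .
\end{equation}
At $h=0$ they are solved by $v_1=v_0$. At $h=0$, $\epsilon=0$, the Jacobian of \eqref{eq:dlachart} with respect to the fiber coordinates $u$ of $v_1$ is the identity. So there is a unique nearby solution $v_1=\Psi_{h,\epsilon}(v_0)$. It is smooth in all variables, and $\Psi_{0,\epsilon}=\id$.

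Differentiating at $h=0$, we see that the vector field $S_\epsilon=\partial_h\Psi_{h,\epsilon}|_{h=0}$ is determined by
\[
\dot q=v+\epsilon_2|v|^2\nu(v),\qquad
\frac{d}{dt}\frac{\partial L_{\epsilon_1\lambda}}{\partial\dot q}-\frac{\partial L_{\epsilon_1\lambda}}{\partial q}\in\D^o .
\]
For $\epsilon_2=0$ it equals $X+\epsilon_1B(\lambda)$, by Lemma~\ref{lem:gyro}. For $\epsilon_1=0$, since $u_i=g(\dot q,e_i)$, the second condition reads $\dot u_i=g(\dot q,\nabla_{\dot q}e_i)-e_iV$. Therefore
\[
S_\epsilon=X+\epsilon_1B(\lambda)+\epsilon_2C(\nu)+O(|\epsilon|^2).
\]
In particular $\Psi_h=\Psi_{h,0}$ has order at least one. The difference $\Psi_{h,\epsilon}-\Psi_{h,0}$ vanishes for $h=0$ and for $\epsilon=0$. Setting $\epsilon_1=\epsilon_2=h^k$, we find that it equals $h^{k+1}(B(\lambda)+C(\nu))+O(h^{k+2})$, which proves the last statement.
\end{proof}

\begin{theorem}\label{thm:dla}
Assume that $(L,\D)$ is flexible and that the reaction force does not vanish identically along any nonconstant motion. Then for every one-step method $\Phi_h$ there are a DLA integrator $\Psi_h$ of the form \eqref{eq:disc} and a smooth family of diffeomorphisms $\varphi_h=\id+O(h)$ such that
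\[
\varphi_h\circ\Phi_h\circ\varphi_h^{-1}=\Psi_h+O(h^\infty)\quad\text{near }K .
\]
\end{theorem}

\begin{proof}
Take finitely many sections $\mu^j$ spanning $\D^o$ and $N_l$ spanning $\D^\perp$. An adjoint solution along a nonconstant motion that annihilates all $B(\mu^j)$ equals $c\,dE$. If it also annihilates all $C(N_l)$, then $c|v|^2R\equiv0$ by \eqref{eq:work}. Since $v\neq0$ on a dense set of times, $c=0$. So these fields together satisfy (C) with $d=0$. By Corollary~\ref{cor:linear}, for \emph{every} vector field $Y$ near $\overline U$ we can solve
\begin{equation}\label{eq:hom}
Y+[X,Z]=B(\lambda)+C(\nu)\quad\text{on }U_0,
\end{equation}
with $Z,\lambda,\nu$ supported in a fixed compact subset of $U$.

We look for $\varphi_h=\Fl_1^{Z_h}$, and construct the Taylor series of $(Z_h,\lambda_h,\nu_h)$ by induction, starting from zero. Suppose that the modified vector fields of $\varphi_h\circ\Phi_h\circ\varphi_h^{-1}$ and $\Psi_h$ agree on $U_0$ modulo $h^k$. This is true for $k=1$. Their coefficients are defined near $\overline U$; let $Y$ be the coefficient of $h^k$ in the first minus that in the second. Solve \eqref{eq:hom} and add $h^k(Z,\lambda,\nu)$ to $(Z_h,\lambda_h,\nu_h)$. Modulo $h^{k+1}$, the first modified vector field changes by $h^k[X,Z]$, and the second by $h^k(B(\lambda)+C(\nu))$, by Lemma~\ref{lem:dla}. They now agree on $U_0$ modulo $h^{k+1}$.

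Borel's construction gives smooth families with the resulting Taylor series. For these families the two methods have the same modified vector field on $U_0$, and hence the same Taylor series in $h$.
\end{proof}

\begin{corollary}\label{cor:drift}
Under the hypotheses of Theorem~\ref{thm:dla}, some DLA integrator is conjugate to the exact flow up to $O(h^\infty)$ near $K$. Also, for each $p\geq1$ there are a DLA integrator $\Psi_h$, conjugate to a method of order $p$, and functions $E_h=E+O(h)$ such that
\[
E_h\circ\Psi_h=E_h-h^{p+1}+O(h^\infty)\quad\text{near }K .
\]
The energy of this integrator drifts linearly in time along every orbit, as long as the orbit stays in $K$.
\end{corollary}

\begin{proof}
Apply the theorem to $\Fl^X_h$ and to $\Fl_h^{X-h^pN}$, where $dE(N)=1$ near $K$. In the second case put $E_h=E\circ\varphi_h^{-1}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:contact}
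Let $\D$ be a contact distribution on a three-dimensional manifold, with \emph{arbitrary} $g$ and $V$. This includes the nonholonomic particle, the knife edge and the Chaplygin sleigh. For $\mu\neq0$, $J_\mu$ is an invertible skew-symmetric $2\times2$ matrix. Hence, where $u\neq0$, an adjoint solution $\alpha$ that annihilates $B(\mu)$ has $\eta=cu$, and \eqref{eq:zeta} holds. The quantity
\[
\langle\alpha,X\rangle=\langle\zeta,v\rangle=s|u|^2
\]
is constant in time. If it is zero, then $s=0$ and $\zeta\in\D^o$. Equation \eqref{eq:bracket} then gives $J_\zeta u=0$, so $\zeta=0$.

Therefore (C) holds for $F=E$ once $X$ itself is added to the fields $B_j$. Proposition~\ref{prop:control} gives
\[
\varphi_*X'=(1+f)X+B(\lambda)=(1+f)X_{\lambda/(1+f)}
\]
with a small function $f$. For these systems, the conjugacy in Theorem~\ref{thm:main} and the equivalence in Theorem~\ref{thm:bea} thus hold without any genericity assumption, provided that we allow a change of time close to the identity.
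\end{example}

\begin{example}
The Suslov problem is a rigid body with a fixed point, subject to the constraint $\omega_3=0$ on its body angular velocity. Here $Q=\mathrm{SO}(3)$ and $V=0$. The distribution $\D$ is spanned by $f_1,f_2$, where $f_1,f_2,f_3$ are left-invariant vector fields with $[f_1,f_2]=f_3$ and cyclically. We choose the axes so that the inertia tensor has $I_{12}=0$, and we assume that
\[
I_{11}\neq I_{22},\qquad I_{13}I_{23}\neq0 .
\]
With $m=I_{13}\omega_1+I_{23}\omega_2$, Euler's equations give $I_{11}\dot\omega_1=-m\omega_2$ and $I_{22}\dot\omega_2=m\omega_1$. The reaction torque is
\[
\varrho=\dot m-(I_{11}-I_{22})\omega_1\omega_2
=m\left(\frac{I_{23}\omega_1}{I_{22}}-\frac{I_{13}\omega_2}{I_{11}}\right)-(I_{11}-I_{22})\omega_1\omega_2 .
\]
This quadratic form is nonzero, so it has finitely many zeros on each energy ellipse. If it vanished along a motion with $\omega\neq0$, then $\omega$ would be constant, and so $m=0$. But then $\omega_1\omega_2\neq0$ and $\varrho\neq0$. Hence the reaction does not vanish identically along any nonconstant motion.

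To check flexibility, it suffices by Example~\ref{ex:contact} to show that $s=0$ in \eqref{eq:zeta}. Since $|u|$ and $s|u|^2$ are constant, so is $s$. Put $M_j=\langle\zeta,f_j\rangle$. Then $M_1=sI_{11}\omega_1$ and $M_2=sI_{22}\omega_2$, and \eqref{eq:bracket} reads
\[
\dot M_1=-M_3\omega_2,\qquad \dot M_2=M_3\omega_1,\qquad \dot M_3=M_1\omega_2-M_2\omega_1 .
\]
The first two equations give $M_3=sm$, and the third gives $s\varrho\equiv0$. Thus $s=0$. Theorems~\ref{thm:main}, \ref{thm:bea} and~\ref{thm:dla} therefore apply to this analytic system on every compact invariant set $\{E_1\leq E\leq E_2\}$ with $E_1>0$.
\end{example}

\begin{example}
For the free particle in $\R^3$ with the constraint $\dot z=y\dot x$, the integrator of \cite{FIM} is the map
\[
G_h(q,w)=\bigl(q+hw,\,(\PP-\QQ)_{q+hw}\,w\bigr)
\]
of $T\R^3$, which preserves $\frac12|w|^2$. It does not preserve $\D$, but it has a formal invariant graph $\{v+\nu_h(v)\}$, where $\nu_h=\sum_{k\geq1}h^k\nu_k$ takes values in $\D^\perp$. Indeed, $G_0$ acts as $-1$ on $\D^\perp$, so the coefficient of $h^k$ in the invariance equation
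\[
\QQ\,G_h(v+\nu_h(v))=\nu_h\bigl(\PP\,G_h(v+\nu_h(v))\bigr)
\]
determines $2\nu_k$ in terms of the previous coefficients. Sum the series by Borel's construction and put $\Phi_h(v)=\PP\,G_h(v+\nu_h(v))$. Its derivative at $h=0$ is the field $\dot q=v$, $\dot v=\dot\PP v$, which is $X$. So $\Phi_h$ is a one-step method. It describes the numerical solutions that have no component oscillating from step to step.

This method satisfies condition (a) of Theorem~\ref{thm:bea} with $E_h=\frac12|v+\nu_h(v)|^2$. By Example~\ref{ex:contact}, on compact sets where $v\neq0$ it is conjugate, to all orders, to the flow of a modified nonholonomic system with the same constraint, up to a change of time.
\end{example}

\section{Conclusions and future work}

Near a generic mechanical system with bracket-generating constraints, and away from equilibria, the nonholonomic vector fields realize every energy-preserving vector field up to conjugacy. The methods that admit a nonholonomic backward error analysis are therefore exactly those with a modified energy. The DLA principle, by contrast, is compatible with every modified equation. This agrees with the experiments in \cite{MV}: the good behavior of a particular DLA method has to come from some further property, such as reversibility.

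Several problems remain. Remark~\ref{rem:equilibria} shows that there are additional invariants at equilibria, and we have not classified them. Systems with special structure need not be flexible. In the presence of horizontal symmetries, Proposition~\ref{prop:control} suggests taking $F$ to be the energy together with the momentum map, and one would have to prove (C) for generic invariant potentials. Finally, Theorem~\ref{thm:dla} is a statement to all orders in $h$, and we do not know whether the conjugacy there can be made exact.

\end{document}
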